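\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vep}{\varepsilon}
\newcommand{\gref}{g_{\mathrm{ref}}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Stationary Ricci solitons]{Nonexistence of Strictly Stationary Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every asymptotically locally anti-de Sitter solution of the vacuum Einstein--DeTurck equation is Einstein, provided it has a Killing field that is timelike outside its nondegenerate horizons and at infinity. No reflection symmetry is assumed, and no condition is placed on the soliton charge. We prove corresponding results for asymptotically flat, Kaluza--Klein and closed spacetimes, and we show by example that spurious solutions do occur once a scalar field is present.
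\end{abstract}

\maketitle

\section{Introduction}

A Ricci soliton on a Lorentzian manifold $(M,g)$ of dimension $n+1 \geq 3$ is a solution of
\begin{equation} \tag{$\ast$} \label{soliton}
\Ric_{ab} - \nabla_{(a}\xi_{b)} = \Lambda g_{ab},
\end{equation}
where $\xi$ is a vector field and $\Lambda$ is a constant. This equation is the basis of a standard method for constructing time-independent Einstein metrics \cite{HKW, AKW, DSW}. Following DeTurck \cite{DeTurck}, one fixes a reference metric $\gref$ and sets
\begin{equation} \label{deturck}
\xi^c = g^{ab}\bigl(\Gamma(g)^c_{ab} - \Gamma(\gref)^c_{ab}\bigr).
\end{equation}
Then \eqref{soliton} is called the Einstein--DeTurck equation, and it is elliptic on metrics with a given timelike Killing field. The difficulty is that a solution need not be Einstein. In an evolution problem the condition $\xi = 0$ propagates from the initial data, but in the elliptic problem it has to be deduced from a global argument.

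For static metrics with $\Lambda \leq 0$, Figueras, Lucietti and Wiseman \cite{FLW} gave such an argument by continuing to Riemannian signature and applying the maximum principle to $g(\xi,\xi)$. A stationary metric usually has no real Riemannian continuation. When Adam, Kitchen and Wiseman extended the method to metrics with a globally timelike Killing field, they left the existence of spurious solutions open \cite[Section 4]{AKW}. The best result we know of since then is due to Figueras and Wiseman \cite{FW}. They exclude solitons when $g$ and $\xi$ have a $t$--$\phi$ reflection symmetry and the flux of $\xi$ at infinity, which they call the soliton charge, is zero.

In this paper we treat the case of a timelike Killing field with no further symmetry. We call $(M,g,\xi)$ \emph{strictly stationary} if $M = \bR \times \Sigma$, both $g$ and $\xi$ are invariant under $K = \partial_t$, the field $K$ is timelike in the interior of $M$, and $\partial M$ is either empty or a nondegenerate Killing horizon of $K$. We write
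\begin{equation} \label{split}
N^2 = -g(K,K), \qquad \xi = X + \varphi K \ \text{ with } X \perp K, \qquad \|\xi\|^2 = |X|^2 + N^2\varphi^2.
\end{equation}
Horizons and asymptotic conditions are defined precisely in Section \ref{background}. Our main result is the following.

\begin{main} \label{mainthm}
Let $(M,g,\xi)$ be a strictly stationary solution of \eqref{soliton} with $\dv \xi \to 0$ at infinity. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $\Lambda = -n$, the metric is asymptotically locally anti-de Sitter, and $\|\xi\| \to 0$.
\item[(ii)] $\Lambda = 0$, the metric is asymptotically flat or Kaluza--Klein of order $p > 0$ with end $E$, the map $H_1(E;\bR) \to H_1(\Sigma;\bR)$ is onto, and $\|\xi\| = O(r^{-1-p})$.
\end{enumerate}
Then $\xi = 0$, and so $g$ is Einstein.
\end{main}

The decay conditions hold automatically for the field \eqref{deturck} when $g$ and $\gref$ have the same leading asymptotics. Case (i) includes the setting of the stationary solutions of \cite{CD}, which need have no spatial symmetry. It also includes rotating black holes whose horizon generator stays timelike out to infinity, as in \cite{HR}.

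The proof has three steps. The first is to find a function that obeys a maximum principle. Figueras and Wiseman use $\omega = \dv\xi + g(\xi,\xi)$, which satisfies an equation whose source is the Lorentzian square of $d\xi$. Their reflection symmetry is what makes this source nonnegative. We use instead the fact that $\xi - sK$ also solves \eqref{soliton} for every constant $s$, and we take the upper envelope of the resulting functions:
\begin{equation} \label{envelope}
\Psi = \max_{s \in \bR} \bigl( \dv \xi + g(\xi - sK, \xi - sK) \bigr) = \dv\xi + |X|^2 .
\end{equation}
The individual sources have no sign. However, passing to the envelope produces a positive term which is exactly twice the size of the negative one.

The second step is to carry the maximum principle up to the horizon and then integrate, as in \cite{FW}. Write $dv_g = |dt|\, d\mu$. For a compact domain $\Omega \subset \Sigma$ with piecewise smooth boundary, let $Q(\Omega)$ be the outward flux of $\xi$, per unit $t$, through the part of $\partial\Omega$ that is interior to $\Sigma$. We obtain the following for ends of any type.

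\begin{main} \label{chargethm}
Let $(M,g,\xi)$ be a strictly stationary solution of \eqref{soliton} with $\Lambda \leq 0$ and $\Sigma$ noncompact. If $|X|$ and $\dv\xi$ tend to zero at infinity, then
\[
Q(\Omega) \leq - \int_\Omega |X|^2 \, d\mu
\]
for every such domain $\Omega$. If $Q(\Omega_j) \to 0$ along an exhaustion of $\Sigma$, then $\xi$ is a constant multiple of $K$ and $g$ is Einstein.
\end{main}

The third step is to dispose of the charge under the hypotheses of Theorem \ref{mainthm}. For this we show that $\|\xi\|$ obeys a differential inequality near infinity which improves its decay.

The envelope also applies on closed manifolds. Closed Riemannian steady and expanding solitons are Einstein \cite{Hamilton, Ivey}, while closed Lorentzian steady solitons need not be \cite{GRV}. A timelike Killing field restores the Riemannian conclusion.

\begin{main} \label{closedthm}
Let $(M,g)$ be a closed connected Lorentzian manifold with a timelike Killing field. If \eqref{soliton} holds for some vector field $\xi$ and some $\Lambda \in \bR$, then $\Ric = \Lambda g$ and $\Lambda \leq 0$.
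\end{main}

The method is also used with matter, by adding the DeTurck term to the trace-reversed Einstein equation and leaving the equation for a scalar field unchanged; see \cite{HST, DSW}. For a scalar field $\sigma$ with potential $V$ this gives
\begin{equation} \tag{$\ast\ast$} \label{matter}
\left\{ \begin{aligned}
\Ric_{ab} - \nabla_{(a}\xi_{b)} &= \nabla_a\sigma \nabla_b\sigma + V(\sigma) g_{ab} \\
\Box \sigma &= \tfrac{n-1}{2} V'(\sigma).
\end{aligned} \right.
\end{equation}
Here the analogue of Theorem \ref{chargethm} is false, even for static metrics.

\begin{main} \label{matterthm}
For each $n \geq 2$ there are a smooth potential $V$ and a static solution of \eqref{deturck} and \eqref{matter} with $\Sigma = \bR \times T^{n-1}$ for which $\xi$ is not a Killing field. On each end the metric is locally anti-de Sitter, and $\gref - g$, $\xi$, $\nabla\xi$ and the flux of $\xi$ all decay exponentially.
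\end{main}

Two vacuum cases considered in \cite{AKW} are not settled here. One is that of rotating black holes with no Killing field timelike throughout the exterior, for which the theorem of \cite{FW} remains the best available. The other is that of a cavity with a wall at finite distance.

Section \ref{background} collects the identities and definitions we need. In Section \ref{maxprinciple} we establish the maximum principle for $\Psi$ and prove Theorems \ref{chargethm} and \ref{closedthm}. Theorem \ref{mainthm} is proved in Section \ref{vacuum}, and Theorem \ref{matterthm} in Section \ref{scalar}.

\section{Background} \label{background}

All fields are smooth and $\Sigma$ is connected. We identify vector fields with one-forms using $g$. For tensors $S$ and $T$ of the same type, $S \cdot T$ denotes their full contraction. We write $|S|^2$ for $S \cdot S$ only when $S$ is orthogonal to $K$, in which case it is nonnegative. The word ``invariant'' always refers to the flow of $K$.

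\subsection{Identities for solitons}

Given a solution of \eqref{soliton}, set
\[
Lf = \Box f + \xi f, \qquad \omega = \dv\xi + \xi\cdot\xi .
\]
The next two identities are equations (18) and (19) of \cite{FW}. We include the short proof.

\begin{lemma} \label{identities}
Every solution of \eqref{soliton} satisfies
\begin{align}
(L + 2\Lambda)(\xi\cdot\xi) &= 2\, \nabla\xi\cdot\nabla\xi, \label{normeq} \\
(L + 2\Lambda)\, \omega &= \tfrac12\, d\xi \cdot d\xi. \label{omegaeq}
\end{align}
\end{lemma}

\begin{proof}
The contracted Bianchi identity gives $\Box\xi_b + \Ric_{ab}\xi^a = 0$. Contracting with $\xi^b$ and using \eqref{soliton} yields \eqref{normeq}. Now let $H = d\xi$. Commuting derivatives, and then using \eqref{soliton}, we have
\[
\nabla^a H_{ab} = -2\Ric_{ab}\xi^a - \nabla_b \dv\xi, \qquad
2\Ric_{ab}\xi^a = 2\Lambda\xi_b + \xi^a H_{ab} + \nabla_b(\xi\cdot\xi).
\]
Hence $(\nabla^a + \xi^a)H_{ab} + \nabla_b\omega + 2\Lambda\xi_b = 0$. Apply $\nabla^b + \xi^b$. Since $H$ is skew, the first term becomes $(\nabla^b\xi^a)H_{ab} = -\frac12 H\cdot H$, and \eqref{omegaeq} follows.
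\end{proof}

Suppose that $K$ is a Killing field commuting with $\xi$. For each constant $s$ the field $\xi - sK$ solves \eqref{soliton}, and it defines the same operator $L$ on invariant functions. Therefore
\begin{equation} \label{family}
(L+2\Lambda)\,\omega_s = \tfrac12\, d(\xi - sK)\cdot d(\xi - sK), \qquad \omega_s = \dv\xi + (\xi - sK)\cdot(\xi - sK).
\end{equation}
Comparing the coefficients of $s^2$ gives
\begin{equation} \label{lapseeq}
(L+2\Lambda)N^2 = -\tfrac12\, dK\cdot dK .
\end{equation}

\subsection{Stationary metrics}

Where $K$ is timelike we may write
\[
g = -N^2\theta^2 + h, \qquad u = \log N, \qquad \tau = \tfrac12 N\, d\theta, \qquad e_0 = K/N .
\]
Here $\theta$ is the one-form dual to $-K/N^2$, and $h$ is a Riemannian metric on the local space of orbits, with connection $D$. The two-form $\tau$ is the twist. We have $d\mu = N\,dv_h$, and on invariant functions
\begin{equation} \label{reducedL}
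Lf = \Delta_h f + (Du + X)f .
\end{equation}
In particular $L$ is elliptic on invariant functions, so Hopf's strong maximum principle \cite[Theorem 3.5]{GT} applies.

If $Y$ and $Z$ are invariant fields orthogonal to $K$, the Koszul formula gives
\begin{align*}
\nabla_Y Z &= D_Y Z - \tau(Y,Z)e_0, & \nabla_Y e_0 &= -\iota_Y\tau, \\
\nabla_{e_0}Y &= -\iota_Y\tau + (Yu)e_0, & \nabla_{e_0}e_0 &= Du.
\end{align*}
Put $\nu = N\varphi$, so that $\xi = X + \nu e_0$ and $\|\xi\|^2 = |X|^2 + \nu^2$. Then
\begin{equation} \label{gradxi}
\begin{aligned}
\nabla_Y\xi &= D_YX - \nu\,\iota_Y\tau + (d\nu + \iota_X\tau)(Y)\, e_0, \\
\nabla_{e_0}\xi &= \nu\, Du - \iota_X\tau + (Xu)\, e_0 .
\end{aligned}
\end{equation}

\subsection{Horizons and asymptotic conditions}

We say that $\sH = \bR\times\partial\Sigma$ is a \emph{nondegenerate Killing horizon} if $g$ and $\xi$ are smooth up to $\sH$, the hypersurface $\sH$ is null, and $N^2 = 0$ and $d(N^2) \neq 0$ along $\sH$. Then $K$ is normal to $\sH$, and
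\begin{equation} \label{kappa}
d(N^2) = 2\kappa K \quad \text{along } \sH
\end{equation}
for a nowhere vanishing function $\kappa$. We do not need $\kappa$ to be constant. The exterior of a smooth bifurcate horizon takes this form once the future branch of the horizon is attached.

The metric is \emph{asymptotically locally anti-de Sitter} if the following conditions hold. The manifold $\Sigma$ is obtained from a compact manifold by removing a nonempty union of boundary components, with defining function $z$. The tensor $\bar g = z^2 g$ extends continuously to $z = 0$ as a Lorentzian metric, for which $K$ is timelike and $dz$ is a unit spacelike covector there. Finally $z\,\partial\bar g \to 0$ as $z \to 0$, where $\partial$ denotes coordinate derivatives. These conditions imply that $N$ is comparable to $z^{-1}$ and that
\begin{equation} \label{adsfacts}
|\tau| \to 0, \qquad \Box z^\beta = \bigl(\beta(\beta - n) + o(1)\bigr)z^\beta, \qquad \int_{\{z = \vep\}} N\, dA_h = O(\vep^{-n}).
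\end{equation}

The metric is \emph{asymptotically flat or Kaluza--Klein of order $p$} if the complement of a compact set in $\Sigma$ is an end $E = (\bR^m\setminus B)\times F$, where $m \geq 3$, $B$ is a closed ball and $F$ is closed and connected (possibly a point), on which
\[
h - h_0,\ N - 1 = O(r^{-p}), \qquad D^0h,\ dN,\ \tau = O(r^{-1-p}).
\]
Here $r$ is the Euclidean radius, and $h_0$ is the product of the Euclidean metric with a metric on $F$, with connection $D^0$. If also $\|\xi\| = O(r^{-1-p})$, then \eqref{reducedL} gives
\begin{equation} \label{flatfacts}
L r^{-\beta} = \bigl(\beta(\beta + 2 - m) + o(1)\bigr) r^{-\beta-2}.
\end{equation}

We record why the field \eqref{deturck} decays as Theorem \ref{mainthm} requires. Let $\gref$ be invariant and smooth on $M$. In the first case, suppose that $z^2g$ and $z^2\gref$ agree at $z = 0$ and that their $j$th derivatives are $o(z^{-j})$ for $j = 1,2$. The components of $\xi$ are then $o(z)$ and their derivatives are $o(1)$, so $\|\xi\|$ and $\dv\xi$ tend to zero. In the second case, suppose that $g$ and $\gref$ differ from $-dt^2 + h_0$ by tensors whose $j$th derivatives are $O(r^{-j-p})$ for $j \leq 2$. Then $\xi$ and $\dv\xi$ are $O(r^{-1-p})$.

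\section{A Maximum Principle for the Envelope} \label{maxprinciple}

In this section we derive the equation for $\Psi$, show that a horizon cannot carry a positive maximum, and draw the first consequences.

\subsection{The equation for the envelope}

\begin{prop} \label{keyprop}
Let $\xi$ solve \eqref{soliton} and commute with a timelike Killing field $K$. Then $\Psi = \dv\xi + |X|^2$ satisfies
\begin{equation} \label{key}
(L + 2\Lambda)\Psi = \tfrac12 |dX|^2 + N^2|d\varphi|^2 .
\end{equation}
\end{prop}

\begin{proof}
Fix a point $q$ and let $s$ be the constant $\varphi(q)$. We have
\[
\xi - sK = X + (\varphi - s)K, \qquad \omega_s = \Psi - N^2(\varphi - s)^2 .
\]
Since $\varphi - s$ vanishes at $q$, at that point
\[
(L+2\Lambda)\,\omega_s = (L+2\Lambda)\Psi - 2N^2|d\varphi|^2, \qquad d(\xi - sK) = dX + d\varphi\wedge K .
\]
The one-form $X$ is invariant and annihilates $K$, so $\iota_K dX = 0$ by Cartan's formula. Also $K\varphi = 0$. The two summands of $d(\xi - sK)$ are therefore orthogonal, and at $q$
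\[
\tfrac12\, d(\xi - sK)\cdot d(\xi - sK) = \tfrac12|dX|^2 - N^2|d\varphi|^2 .
\]
Substituting these expressions into \eqref{family} proves \eqref{key} at $q$.
\end{proof}

\subsection{Behavior at a horizon}

The splitting \eqref{split} appears to be singular where $K$ becomes null. The soliton equation prevents this.

\begin{lemma} \label{tangent}
For a strictly stationary solution of \eqref{soliton}, the field $\xi$ is tangent to $\sH$, and $\varphi$, $X$ and $\Psi$ are smooth up to $\sH$. Moreover $L(N^2) = 4\kappa^2 > 0$ on $\sH$.
\end{lemma}

\begin{proof}
A Killing horizon has no expansion or shear, so the Raychaudhuri equation gives $\Ric(K,K) = 0$ on $\sH$; see \cite[Section 12.5]{Wald}. Since $[K,\xi] = 0$, equations \eqref{soliton} and \eqref{kappa} then give
\[
0 = \Ric(K,K) = g(\nabla_\xi K, K) = -\kappa\, g(\xi,K) \quad \text{on } \sH .
\]
Thus $g(\xi,K)$ vanishes on $\sH$, which says that $\xi$ is tangent. As $N^2$ is a defining function for $\sH$, the quotient $\varphi = -g(\xi,K)/N^2$ is smooth, and hence so are $X$ and $\Psi$.

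The one-form $K$ pulls back to zero on $\sH$, so along $\sH$ we have $dK = K\wedge\alpha$ for some covector $\alpha$. From $\iota_K dK = d(N^2) = 2\kappa K$ we get $\alpha(K) = -2\kappa$. Therefore $\frac12 dK\cdot dK = -\alpha(K)^2 = -4\kappa^2$, and the last claim follows from \eqref{lapseeq}.
\end{proof}

\begin{lemma} \label{maxlemma}
Let $(M,g,\xi)$ be a strictly stationary solution of \eqref{soliton} with $\Lambda \leq 0$ and $\Sigma$ noncompact. If a smooth invariant function $f$ satisfies $(L+2\Lambda)f \geq 0$ and tends to zero at infinity, then $f \leq 0$.
\end{lemma}

\begin{proof}
We first claim that $Lv \leq 0$ at any local maximum $q$ of a smooth invariant function $v$. In the interior this follows from \eqref{reducedL}. If $q \in \sH$, then $dv = -a\, d(N^2)$ at $q$ for some $a \geq 0$. The function $w = v + aN^2$ has a critical point at $q$, and its restriction to $\sH$ has a local maximum there. Its Hessian at $q$ is thus nonpositive on $T_q\sH$, and it annihilates $K$ because $Kw = 0$. Choose a null frame $K, \ell, e_1, \dots, e_{n-1}$ with $g(K,\ell) = -1$ and with the $e_i$ tangent to $\sH$. Then at $q$
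\[
Lw = -2\nabla^2w(K,\ell) + \sum_i \nabla^2 w(e_i,e_i) \leq 0 ,
\]
and so $Lv = Lw - 4a\kappa^2 \leq 0$. This proves the claim.

Now suppose that $f$ has a positive maximum $f_0$. If it were attained in the interior, the strong maximum principle would give $f \equiv f_0$, contrary to the decay of $f$. So it is attained only on $\sH$. For $\vep > 0$ let $q_\vep$ maximize $f + \vep N^2$ over the compact set $\{f \geq f_0/2\} \subset \Sigma$. As $\vep \to 0$ these points accumulate only where $f = f_0$. Hence for small $\vep$ we have $f(q_\vep) > f_0/2$, so that $q_\vep$ is a local maximum on $\Sigma$, and $L(N^2) > 0$ at $q_\vep$ by Lemma \ref{tangent}. But then
\[
L(f + \vep N^2) \geq -2\Lambda f + \vep L(N^2) > 0 \quad \text{at } q_\vep,
\]
which contradicts the claim.
\end{proof}

\subsection{The sign of the charge}

\begin{proof}[Proof of Theorem \ref{chargethm}]
By Proposition \ref{keyprop} and Lemma \ref{tangent}, $\Psi$ is smooth on $M$ and $(L+2\Lambda)\Psi \geq 0$. Lemma \ref{maxlemma} gives $\Psi \leq 0$. Since $\xi$ is tangent to $\sH$, it has no flux through $\partial\Sigma$, and the divergence theorem yields
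\begin{equation} \label{fluxformula}
Q(\Omega) = \int_\Omega \dv\xi\, d\mu = \int_\Omega \bigl(\Psi - |X|^2\bigr)\, d\mu \leq -\int_\Omega |X|^2\, d\mu .
\end{equation}
If $Q(\Omega_j) \to 0$ along an exhaustion, then $X = 0$. In that case $\Psi = \dv(\varphi K) = 0$, and \eqref{key} shows that $\varphi$ is constant. So $\xi$ is Killing and $\Ric = \Lambda g$.
\end{proof}

\subsection{The equation for the norm}

We also need an equation for $\|\xi\|^2$. The twist prevents it from having a sign in general, but it is effective wherever the twist is small.

\begin{prop} \label{normprop}
Under the hypotheses of Proposition \ref{keyprop},
\begin{equation} \label{riemnorm}
\begin{aligned}
\tfrac12(L+2\Lambda)\|\xi\|^2 &= |DX|^2 + |d\nu|^2 + \nu^2|du|^2 + (Xu)^2 \\
&\quad + 2\nu\, DX\cdot\tau - \nu^2|\tau|^2 - 2\,\iota_X\tau\cdot(d\nu - \nu\, du) - 2|\iota_X\tau|^2 .
\end{aligned}
\end{equation}
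Consequently, for $0 < \delta < 1$ the function $v = \|\xi\|^{1+\delta}$ satisfies
\begin{equation} \label{kato}
Lv \geq (1+\delta)\bigl(-\Lambda - (3 + \delta^{-1})|\tau|^2\bigr)v
\end{equation}
wherever it is positive.
\end{prop}

\begin{proof}
We have $\|\xi\|^2 = \xi\cdot\xi + 2\nu^2$ and $\nu^2 = \Psi - \omega$. By \eqref{normeq}, \eqref{omegaeq} and \eqref{key},
\[
\tfrac12(L+2\Lambda)\|\xi\|^2 = \nabla\xi\cdot\nabla\xi + \tfrac12|dX|^2 + N^2|d\varphi|^2 - \tfrac12\, d\xi\cdot d\xi .
\]
Here $N\,d\varphi = d\nu - \nu\,du$, and \eqref{gradxi} gives
\begin{align*}
\nabla\xi\cdot\nabla\xi &= |DX - \nu\tau|^2 + (Xu)^2 - |d\nu + \iota_X\tau|^2 - |\nu\,du - \iota_X\tau|^2, \\
\tfrac12\, d\xi\cdot d\xi &= \tfrac12|dX - 2\nu\tau|^2 - |d\nu + \nu\,du|^2 .
\end{align*}
Expanding the squares and using $dX\cdot\tau = 2\,DX\cdot\tau$ gives \eqref{riemnorm}.

Put $e = \|\xi\|^2$ and $P = |DX|^2 + |d\nu|^2$. Young's inequality applied to the cross terms in \eqref{riemnorm} gives
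\[
\tfrac12(L+2\Lambda)e \geq (1-\delta)P - (3+\delta^{-1})|\tau|^2 e .
\]
By the Cauchy--Schwarz inequality $|de|^2 \leq 4eP$. Inequality \eqref{kato} now follows from
\[
Lv = (1+\delta)\,\frac{v}{e}\left(\frac12 Le - \frac{1-\delta}{4}\,\frac{|de|^2}{e}\right). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{closedthm}]
The flow of the Killing field $K$ preserves the Riemannian metric $N^2\theta^2 + h$. Its closure in the isometry group of that metric is a compact group preserving $K$ and $g$. Averaging $\xi$ over this group preserves \eqref{soliton}, so we may assume that $[K,\xi] = 0$.

Suppose first that $\Lambda < 0$. Evaluating \eqref{key} at a maximum point gives $\Psi \leq 0$. Since $\int_M\Psi\,dv_g = \int_M|X|^2\,dv_g$, both $X$ and $\Psi$ vanish. Then $\varphi$ is constant by \eqref{key}, so $\xi$ is Killing.

Now suppose that $\Lambda \geq 0$. Substituting $dK = -2N(du\wedge N\theta + \tau)$ into \eqref{lapseeq} gives $Lu = -\Lambda - |\tau|^2$. By the strong maximum principle $u$ is constant, and so $\Lambda = 0$ and $\tau = 0$. Equation \eqref{riemnorm} becomes $\frac12 L\|\xi\|^2 = |DX|^2 + |d\nu|^2$, and the strong maximum principle forces both terms to vanish. By \eqref{gradxi}, $\xi$ is parallel.
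\end{proof}

\section{Nonexistence of Vacuum Solitons} \label{vacuum}

We now prove Theorem \ref{mainthm}. In both cases we compare $v = \|\xi\|^{1+\delta}$ with a barrier near infinity. Inequality \eqref{kato} is used only at points where $v > 0$, and $v$ is smooth at such points.

\subsection{The anti-de Sitter case}

Take $\delta = 1/(4n)$ and $\beta = n + \frac12$, so that
\[
\beta(\beta - n) < n \qquad \text{and} \qquad \beta > n(1+\delta).
\]
Since $\|\xi\| \to 0$, we have $\xi z^\beta = o(z^\beta)$. By \eqref{adsfacts} and \eqref{kato} there is $z_0 > 0$ such that
\[
Lz^\beta \leq nz^\beta \qquad \text{and} \qquad Lv \geq nv \qquad \text{for } z \leq z_0 .
\]
Choose $C > 0$ with $v \leq Cz^\beta$ on $\{z = z_0\}$. The function $v - Cz^\beta$ tends to zero as $z \to 0$. It has no positive maximum in $\{z < z_0\}$, because at such a point we would have $L(v - Cz^\beta) \geq n(v - Cz^\beta) > 0$. Hence $v \leq Cz^\beta$ for $z \leq z_0$, and therefore $\|\xi\| = o(z^n)$.

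The area bound in \eqref{adsfacts} now gives $Q(\{z \geq \vep\}) \to 0$. By Theorem \ref{chargethm}, $\xi = cK$ for a constant $c$. Since $\|\xi\| = |c|N$ tends to zero while $N \to \infty$, we conclude that $c = 0$.

\subsection{The flat and Kaluza--Klein cases}

Here the improved decay is not by itself enough to make the charge vanish. It is, however, incompatible with $\Psi$ being negative.

\begin{lemma} \label{flatdecay}
In case (ii) of Theorem \ref{mainthm}, $\|\xi\| = O(r^{2-m+1/4})$.
\end{lemma}

\begin{proof}
Fix $0 < \delta < 1$. By \eqref{kato}, $Lv \geq -C_1r^{-2-2p}v$ near infinity. For $0 < \vep \leq 1$ let
\[
b_\vep = r^{-(m-2-\delta)} + \vep r^{-1/4}.
\]
Both $m - 2 - \delta$ and $1/4$ lie strictly between $0$ and $m-2$. By \eqref{flatfacts} there are $c > 0$ and $r_0$, independent of $\vep$, such that $Lb_\vep \leq -cr^{-2}b_\vep$ and $cr^{-2} > C_1r^{-2-2p}$ for $r \geq r_0$.

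The ratio $v/b_\vep$ tends to zero at infinity. Suppose that it attains a positive maximum $\lambda$ over $\{r \geq r_0\}$ at a point with $r > r_0$. Then $v - \lambda b_\vep$ has a local maximum equal to zero at that point, and yet
\[
L(v - \lambda b_\vep) \geq \bigl(cr^{-2} - C_1r^{-2-2p}\bigr)v > 0
\]
there. This is impossible. So $v \leq C_2b_\vep$ for $r \geq r_0$, where $C_2$ is determined by the values of $v$ at $r = r_0$ and does not depend on $\vep$. Letting $\vep \to 0$ gives $\|\xi\| = O(r^{-(m-2-\delta)/(1+\delta)})$, which proves the lemma when $\delta$ is small.
\end{proof}

\begin{prop} \label{psizero}
In case (ii) of Theorem \ref{mainthm}, $\Psi \equiv 0$.
\end{prop}

\begin{proof}
Let $\Omega_R = \Sigma\setminus\{r > R\}$. By Lemma \ref{flatdecay},
\begin{equation} \label{fluxbound}
Q(\Omega_R) = O(R^{5/4}).
\end{equation}
We know from the proof of Theorem \ref{chargethm} that $\Psi \leq 0$. If $\Psi$ is not identically zero, the strong maximum principle shows that it is negative in the interior. Take $\beta = m - 7/4$. By \eqref{flatfacts}, $Lr^{-\beta} > 0$ for $r \geq r_1$, say. For small $c > 0$ the function $\Psi + cr^{-\beta}$ is negative at $r = r_1$, tends to zero at infinity, and satisfies $L(\Psi + cr^{-\beta}) > 0$. Hence $\Psi \leq -cr^{-\beta}$ for $r \geq r_1$. Now \eqref{fluxformula} gives $Q(\Omega_R) \leq -c'R^{7/4}$ for some $c' > 0$ and all large $R$, contradicting \eqref{fluxbound}.
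\end{proof}

By Proposition \ref{psizero} and \eqref{key}, $dX = 0$ and $\varphi$ is constant. The decay of $\|\xi\|$ forces $\varphi = 0$. Thus $\xi = X$ descends to a closed one-form on $\Sigma$, smooth up to the boundary.

Since $m \geq 3$, every class in $H_1(E;\bR)$ is represented by a fixed cycle in $\{x\}\times F$, for any large $x$. Letting $|x| \to \infty$ shows that $\xi$ has no periods on $E$. By the hypothesis on $H_1$, it follows that $\xi = df$ for a smooth function $f$ on $\Sigma$. We have $|df| = O(r^{-1-p})$, and the level sets of $r$ are connected with diameter $O(r)$. So $f$ has a limit at infinity, which we may take to be zero. Finally
\[
Lf = \dv\xi + |X|^2 = \Psi = 0 ,
\]
and Lemma \ref{maxlemma} applied to $f$ and to $-f$ gives $f = 0$. Hence $\xi = 0$, and Theorem \ref{mainthm} is proved.

\section{Solitons with a Scalar Field} \label{scalar}

We finish with the proof of Theorem \ref{matterthm}. In this section $r$ ranges over $\bR$ and $y$ over a flat torus $T^{n-1}$. We look for a solution of the form
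\[
g = dr^2 + a(r)^2\bigl(-dt^2 + |dy|^2\bigr), \qquad \xi = x(r)\,\partial_r, \qquad \sigma = \sigma(r),
\]
and we put $k = a'/a$. The Ricci tensor has the eigenvalue $-n(k' + k^2)$ in the radial direction and $-(k' + nk^2)$ in the others. So the first equation of \eqref{matter} is equivalent to
\begin{equation} \label{sigmaV}
\sigma'^2 = -(n-1)k' + kx - x', \qquad V(\sigma) = -k' - nk^2 - kx .
\end{equation}
Given that equation, the contracted Bianchi identity reads
\[
\tfrac12\bigl(\Box\xi + \Ric(\xi)\bigr) + \bigl(\Box\sigma - \tfrac{n-1}{2}V'(\sigma)\bigr)d\sigma = 0 .
\]
If $\sigma' > 0$, the second equation of \eqref{matter} is therefore equivalent to $\Box\xi + \Ric(\xi) = 0$, that is, to
\begin{equation} \label{ode}
x'' + nkx' - n(k' + 2k^2)x = 0 .
\end{equation}
Where $k$ is constant, the solutions of \eqref{ode} are spanned by $e^{\gamma_\pm kr}$, where $\gamma_\pm$ are the roots of $\gamma^2 + n\gamma - 2n$. Note that $1 < \gamma_+ < 2$ and $\gamma_- = -n - \gamma_+$.

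\subsection{A decaying solution}

\begin{lemma} \label{shooting}
There is a smooth function $k$, constant for $r \leq 0$ and equal to $1$ for $r \geq 1$, with $k' < 0$ on $(0,1)$, for which \eqref{ode} has a solution equal to $-e^{\gamma_+kr}$ for $r \leq 0$ and to a positive multiple of $e^{\gamma_-r}$ for $r \geq 1$.
\end{lemma}

\begin{proof}
The substitution $x = a^{-n/2}w$ turns \eqref{ode} into
\[
w'' = \Bigl(\tfrac{3n}{2}k' + \tfrac{n(n+8)}{4}k^2\Bigr)w .
\]
For $k = c/r$ with $c = 3/(n+8)$, this is the Euler equation $w'' = -\frac{9n}{4(n+8)}r^{-2}w$. It is oscillatory because $9n > n+8$. So for small $\eta > 0$ every solution has at least two zeros in $[\eta, c/2]$.

Choose a function $k_1$ of the shape described in the lemma that equals $c/r$ on $[\eta,c/2]$. For $s \in [0,1]$ let $k_s = 1 + s(k_1 - 1)$, and let $x_s$ be the solution of \eqref{ode} for $k_s$ that equals $-e^{\gamma_+k_sr}$ for $r \leq 0$. Write $(x_s,x_s') = -A_s(\sin\vartheta_s,\cos\vartheta_s)$, with $A_s > 0$ and with $\vartheta_s$ continuous and $\vartheta_s(0) \in (0,\pi/2)$. The angle increases through a multiple of $\pi$ at each zero of $x_s$. Hence $\vartheta_0(1) < \pi/2$ and $\vartheta_1(1) > 2\pi$. By continuity there is $s \in (0,1)$ with $\vartheta_s(1) \in (3\pi/2,2\pi)$ and $\cot\vartheta_s(1) = \gamma_-$. For this value $x_s(1) > 0$ and $x_s'(1) = \gamma_-x_s(1)$, so $k = k_s$ has the required properties.
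\end{proof}

\subsection{The potential and the reference metric}

Take $k$ and $x$ from Lemma \ref{shooting}. Since $\gamma_+ > 1$ and $\gamma_- < 0$, we have $kx - x' > 0$ for $r \leq 0$ and for $r \geq 1$. By continuity this holds outside a compact subset of $(0,1)$, and on that subset $-k'$ is bounded below by a positive constant. Equation \eqref{ode} is linear, so we may multiply $x$ by a small positive constant. In this way we arrange that $|x| < 1$ and that the expression for $\sigma'^2$ in \eqref{sigmaV} is positive everywhere.

Define $\sigma$ by \eqref{sigmaV} with $\sigma' > 0$. It is a diffeomorphism of $\bR$ onto a bounded interval $(\sigma_-,\sigma_+)$, and the second equation in \eqref{sigmaV} defines $V$ on this interval. On each end $\sigma'^2$ is a constant multiple of the exponential $x$, so $x$ is a constant multiple of $(\sigma - \sigma_\pm)^2$. Thus $V$ is a quadratic polynomial near each endpoint, and it extends smoothly to $\bR$. This gives a solution of \eqref{matter}.

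It remains to realize $\xi$ in the form \eqref{deturck}. For $\gref = b(r)\,dr^2 + a^2(-dt^2 + |dy|^2)$, that equation reads $x = -b'/(2b) - nk + nk/b$, or equivalently
\[
b' + 2(nk + x)b = 2nk .
\]
Since $nk + x \geq 1$, it has the positive solution
\[
b(r) = \int_{-\infty}^r 2nk(s)\exp\Bigl(-2\int_s^r(nk + x)\Bigr)\,ds .
\]
The function $b - 1$ is given by the same formula with $-2x(s)$ in place of $2nk(s)$, so it decays exponentially at both ends, together with its derivatives.

The metric $g$ is locally anti-de Sitter where $k$ is constant. The flux of $\xi$ is proportional to $a^nx$, which decays like $e^{-\gamma_+r}$ as $r \to \infty$ and like $e^{(n+\gamma_+)kr}$ as $r \to -\infty$. Finally $x$ is not constant, so $\xi$ is not Killing. This proves Theorem \ref{matterthm}.

\end{document}
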